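\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\lam{\lambda}
\def\e{\epsilon}

\begin{document}

\title[No breathers without minimizers]{A short proof of a no breathers theorem for noncompact Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q. S. Zhang proved that a complete noncompact breather with bounded curvature and nonnegative scalar curvature is a gradient Ricci soliton under two conditions. The first is that its scaling invariant log Sobolev constant is finite and smaller than the constant at infinity. The second restricts the volume growth or the decay of the scalar curvature. We give a short proof which needs only the first condition. No minimizer is constructed: the soliton potential comes from a limit of solutions of the linear conjugate heat equation.
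\end{abstract}
\maketitle

\section{Statement of the result}

Can a Ricci flow return to an earlier shape without being self-similar? A solution of $\partial_t g=-2Ric$ is a \emph{breather} if
\begin{equation}\label{breather}
g(t_2)=c\,\Psi^*g(t_1)
\end{equation}
for some times $t_1<t_2$, some $c>0$ and some diffeomorphism $\Psi$. On closed manifolds every breather is a gradient soliton. This is due to Perelman \cite{P}, after work of Ivey \cite{I} in dimension three. On noncompact manifolds some hypothesis is necessary, as Topping's examples \cite{To} show. Q. S. Zhang \cite{Z2} obtained a noncompact theorem, valid for all $c$, under a condition on a log Sobolev constant at infinity, and applied it to asymptotically flat manifolds. Later results concern particular ranges of $c$. For $c<1$, Y. Zhang \cite{ZY} and Cheng and Y. Zhang \cite{CZ1}, building on Lu and Zheng \cite{LZ}, used reduced geometry to remove all conditions except a lower Ricci bound. For $c>1$ there is a theorem under strong curvature positivity assumptions \cite{CZ2}. To our knowledge, the original proof is the only one that covers the whole theorem of \cite{Z2}.

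That proof, like Perelman's, applies a monotonicity formula to a minimizer. Most of the work goes into finding the minimizer, by a subcritical approximation, two blow up arguments and two rounds of concentration compactness. The aim of this note is to show that all of these steps can be omitted.

We first fix the notation. Throughout, $M$ is a connected noncompact manifold of dimension $n\ge2$, and $x_0\in M$ is a base point. All metrics are complete and have scalar curvature $R\ge0$. The volume element is $dg$, and integrals are over $M$ unless indicated otherwise. A flow has \emph{bounded curvature} if $|Rm|$ is bounded on space-time. For $D\subset M$, we call $v$ \emph{admissible on $D$} if $v\in W^{1,2}_0(D)$ and $v^2\ln v^2$ is integrable.

\begin{definition}[\cite{Z2}, after Weissler \cite{W}]\label{deflam}
For admissible $v$ put
\[
F(v)=\int(4|\nabla v|^2+Rv^2)\,dg,\qquad N(v)=\int v^2\ln v^2\,dg,
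\]
\[
L(v,g)=-N(v)+\frac n2\ln F(v)-\frac n2\ln(2\pi n)-\frac n2 .
\]
Let $\lam(g,D)$ be the infimum of $L(v,g)$ over the admissible functions on $D$ with $\|v\|_2=1$, and set
\[
\lam(g)=\lam(g,M),\qquad \lam_\infty(g)=\lim_{r\to\infty}\lam(g,M-B(x_0,r)).
\]
\end{definition}

By cutting off and mollifying, one may equally take the infimum over smooth functions with compact support. We have $L(a^{-n/4}v,ag)=L(v,g)$ for $a>0$, and $\lam_\infty(g)$ is the supremum of $\lam(g,M-K)$ over compact sets $K$. Hence scalings and diffeomorphisms change neither $\lam$ nor $\lam_\infty$.

\begin{definition}
A metric $g$ is a gradient Ricci soliton if
\begin{equation}\label{soliton}
Ric+\nabla^2f+\frac\e2\,g=0
\end{equation}
for some $f\in C^\infty(M)$ and some constant $\e$. It is shrinking if $\e<0$ and steady if $\e=0$.
\end{definition}

Here is the result.

\begin{theorem}\label{main}
Let $(M,g(t))$, $t\in[0,T]$, be a complete noncompact Ricci flow with bounded curvature and $R\ge0$. Assume that \eqref{breather} holds for some $0\le t_1<t_2\le T$, and that
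\begin{equation}\label{gap}
-\infty<\lam(g(t_1))<\lam_\infty(g(t_1)).
\end{equation}
Then $g(t)$ is a shrinking or steady gradient Ricci soliton for every $t\in[0,T]$.
\end{theorem}

\begin{remark}
The main theorem of \cite{Z2} assumes in addition that, at time $t_1$, either $|B(x_0,r)|\le Cr^n$ for all $r$, or $R\ge C/(1+d(x_0,\cdot)^2)$, for some $C>0$. It is therefore contained in Theorem \ref{main}. The existence theorem for minimizers in \cite{Z2} is neither used nor reproved here.
\end{remark}

The idea is as follows. Take a minimizing sequence $v_k$ for $L(\cdot,g(t_2))$ and let $u_k$ solve the conjugate heat equation with final value $v_k^2$. By Perelman's entropy formula, $-\ln u_k$ almost satisfies the soliton equation. The functions $u_k$ may a priori lose mass at infinity, and their scales $\sigma_k=n/(2F(v_k))$ may tend to $0$ or $\infty$. But the soliton equation is local and does not see a constant factor in $u_k$. So it suffices that \emph{some multiples} of the $u_k$ have a positive local limit. The right multiples are
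\[
w_k=(1+\sigma_k)u_k .
\]
One fixed cut-off turns \eqref{gap} into a lower bound for $w_k$, and the monotonicity of $\int Rw_k\,dg(t)$ gives an upper bound. Linear parabolic estimates then provide the limit, however $\sigma_k$ behaves.

Several ingredients come from earlier work. The comparison with a constant at infinity goes back to Lions \cite{Lio}. The splitting in Lemma \ref{mass} is the standard IMS localization, also used in \cite{Z2}. For the functional with a fixed scale, cut-off arguments of this kind appear in \cite{Z1} and in Rimoldi and Veronelli \cite{RV}. The closest precedent for our limiting argument is Q. S. Zhang's note \cite{Z3} on nonsingular flows. There, minimizers on bounded domains at a fixed scale are evolved by the conjugate heat equation, and a heat kernel bound keeps the limit positive. What we add is the factor $1+\sigma_k$ and the two bounds for $w_k$. They remove the need for any control of the scale, and for minimizers even on bounded domains.

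\section{Preliminaries and the entropy formula}

This section contains two known facts, with proofs. For $\tau>0$ and admissible $v$, not necessarily of unit norm, Perelman's entropy is
\[
W(v,g,\tau)=\tau F(v)-N(v)-\Big(\frac n2\ln(4\pi\tau)+n\Big)\int v^2\,dg .
\]

\begin{proposition}\label{WL}
Suppose $\lam(g)>-\infty$, and let $v$ be admissible on $D$.

(a) If $\|v\|_2=1$, then $W(v,g,\tau)\ge L(v,g)$, with equality at $\tau=n/(2F(v))$.

(b) If $\|v\|_2\le1$, then $W(v,g,\tau)\ge\lam(g,D)\|v\|_2^2$.
\end{proposition}

\begin{proof}
For (a), minimize $\tau F(v)-\frac n2\ln\tau$ in $\tau$. For (b), we may assume $a=\|v\|_2^2>0$. Then
\[
W(v,g,\tau)=aW(v/\sqrt a,g,\tau)-a\ln a\ge a\lam(g,D).\qedhere
\]
\end{proof}

Given a Ricci flow on $[0,1]$, let $G(x,t;y,1)$ be the minimal fundamental solution of the conjugate heat equation
\begin{equation}\label{che}
\partial_tu+\Delta u-Ru=0 .
\end{equation}
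It is smooth and positive for $t<1$; see \cite[Chapter 24]{C}.

The next proposition is Perelman's entropy formula. Noncompact versions can be found in \cite{CTY,Z1,H}. To justify the integrations by parts quickly, we give the final data a small exponential tail.

\begin{proposition}\label{entropy}
Let $(M,g(t))$, $t\in[0,1]$, be a Ricci flow with each $|\nabla^jRm|$, $j\ge0$, bounded, and with $\lam(g(1))>-\infty$. There are smooth positive admissible functions $v$ of unit norm, with $L(v,g(1))$ arbitrarily close to $\lam(g(1))$, for which the solution
\begin{equation}\label{rep}
u(x,t)=\int G(x,t;y,1)\,v^2(y)\,dg(1)(y),\qquad u(\cdot,1)=v^2,
\end{equation}
of \eqref{che} has the following properties.

(a) For each $t\in[0,1]$, $\sqrt{u(\cdot,t)}$ is admissible and has unit norm with respect to $g(t)$.

(b) $\int Ru\,dg(t)$ is nondecreasing on $[0,1]$.

(c) For every $\sigma>0$, with $\tau=\sigma+1-t$,
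\begin{multline*}
W(v,g(1),\sigma)-W(\sqrt{u(\cdot,0)},g(0),\sigma+1)\\
=\int_0^1\!\!\int2\tau\Big|Ric-\nabla^2\ln u-\frac g{2\tau}\Big|^2u\,dg(t)\,dt .
\end{multline*}
\end{proposition}

\begin{proof}
Since $g(1)$ has bounded curvature, there is a smooth function $\rho\ge1$ such that $\rho-d(x_0,\cdot)$, $\nabla\rho$ and $\nabla^2\rho$ are bounded with respect to $g(1)$ \cite{Ta}. The two derivative bounds hold uniformly for all $g(t)$, because $Ric$ and $\nabla Ric$ are bounded. Volumes of balls grow at most exponentially. So we can choose $h=be^{-a\rho}$, with $a,b>0$, such that $\rho h$ is integrable and $\int h\,dg(1)=1$.

Given $\varphi\in C_0^\infty(M)$ of unit norm, put $v=\sqrt{(1-\theta)\varphi^2+\theta h}$ with $0<\theta<1$. By Cauchy--Schwarz, $F(v)\le(1-\theta)F(\varphi)+\theta F(\sqrt h)$. By dominated convergence, $N(v)\to N(\varphi)$ as $\theta\to0$. Hence $\varphi$ and $\theta$ can be chosen to make $L(v,g(1))$ as close to $\lam(g(1))$ as we wish. Constants in the rest of this proof may depend on $v$.

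The solution $u$ is bounded since $R\ge0$. We have $|\Delta h-Rh|\le Ah$ for some $A$, so multiples of $e^{\pm A(1-t)}h$ are barriers for \eqref{che}. The maximum principle gives
\[
C^{-1}h\le u\le Ch\qquad\text{on }M\times[0,1].
\]
Pull \eqref{che} back by the exponential map of $g(1)$ to a ball of small fixed radius in $T_xM$. There the equation is uniformly parabolic, its coefficients have bounded derivatives of all orders, and $h$ is comparable to $h(x)$, all uniformly in $x$. The local linear estimates \cite{Lie} therefore give
\[
|\nabla^ju|\le C_{j,s}\,h\quad(0\le t\le s<1),\qquad |\nabla u|\le Ch\quad(0\le t\le1).
\]
The first bound is the interior Schauder estimate. The second is the $W^{2,1}_p$ estimate, $p>n+2$, applied to $u-v^2$, which vanishes at $t=1$ and solves \eqref{che} with a right hand side $O(h)$.

Write $u=(4\pi\tau)^{-n/2}e^{-f}$ and $P=[\tau(2\Delta f-|\nabla f|^2+R)+f-n]u$. Perelman's pointwise identity \cite[Proposition 9.1]{P} is
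\[
(\partial_t+\Delta-R)P=2\tau\Big|Ric+\nabla^2f-\frac g{2\tau}\Big|^2u .
\]
For $t\le s<1$, the functions $u$, $P$ and their derivatives are $O(\rho h)$. We may therefore differentiate under the integral sign and integrate by parts. Using also $\partial_tR=\Delta R+2|Ric|^2$, we obtain, for $t<1$,
\[
\frac d{dt}\int u\,dg(t)=0,\qquad \frac d{dt}\int Ru\,dg(t)=2\int|Ric|^2u\,dg(t),
\]
\[
\frac d{dt}W(\sqrt u,g(t),\tau)=\frac d{dt}\int P\,dg(t)=\int2\tau\Big|Ric+\nabla^2f-\frac g{2\tau}\Big|^2u\,dg(t).
\]
Finally, $u$, $u\ln u$ and $|\nabla u|^2/u$ are $O(\rho h)$ on all of $M\times[0,1]$. So $\sqrt u$ is admissible, and the three quantities just differentiated are continuous at $t=1$. Integration in $t$ proves (a), (b) and (c).
\end{proof}

\section{Proof of the theorem}

We need one lemma, which is the only place where the condition at infinity is used.

\begin{lemma}\label{mass}
Suppose $-\infty<\lam(g)<\lam_\infty(g)$. There are a compact set $K$ and a number $\delta>0$ such that, for all $\tau>0$ and all admissible $v$ with $\|v\|_2=1$,
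\[
W(v,g,\tau)\le\lam(g)+\delta\quad\Longrightarrow\quad(1+\tau)\int_Kv^2\,dg\ge\delta .
\]
\end{lemma}

\begin{proof}
Write $\lam=\lam(g)$ and $W(\cdot)=W(\cdot,g,\tau)$. Fix $r$ such that $\lam'=\lam(g,M-B(x_0,r))>\lam$. Choose smooth functions $\phi,\eta$ with $\phi^2+\eta^2=1$, such that $\phi=1$ on $B(x_0,r+1)$ and $K=\operatorname{supp}\phi$ is compact. Since $\phi\nabla\phi+\eta\nabla\eta=0$,
\begin{multline*}
W(\phi v)+W(\eta v)=W(v)\\
+\int\Big[4\tau(|\nabla\phi|^2+|\nabla\eta|^2)-\phi^2\ln\phi^2-\eta^2\ln\eta^2\Big]v^2\,dg .
\end{multline*}
The bracket vanishes outside $K$ and is at most a constant times $1+\tau$. By Proposition \ref{WL}(b), the left hand side is at least
\[
\lam\|\phi v\|_2^2+\lam'\|\eta v\|_2^2\ge\lam'-(\lam'-\lam)\int_Kv^2\,dg .
\]
Hence, with $C>0$ independent of $v$ and $\tau$,
\[
\lam'\le W(v)+C(1+\tau)\int_Kv^2\,dg .
\]
The lemma follows with $\delta=(\lam'-\lam)/(1+C)$.
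\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a time translation and a parabolic rescaling, we may assume that $[t_1,t_2]=[0,1]$. By \eqref{breather} and \eqref{gap},
\[
-\infty<\lam:=\lam(g(0))=\lam(g(1))<\lam_\infty(g(1)).
\]

\emph{Step 1. Reductions.}
As in \cite{LZ}, attach to the flow on $[0,1]$ the rescaled copy $c^{-1}(\Psi^{-1})^*g(1+ct)$, $t\in[-1/c,0]$. The result is a smooth Ricci flow, since the metrics agree at $t=0$ and the equation determines all their time derivatives. Shi's estimates \cite{S} then bound every $|\nabla^jRm|$ on $M\times[0,1]$, so Proposition \ref{entropy} applies.

Suppose $R$ vanishes somewhere on $M\times[0,1]$. The strong maximum principle for $\partial_tR=\Delta R+2|Ric|^2$ shows that the attached copy is Ricci flat, and hence so is $g(t)$ for $t\in[0,1]$. Then \eqref{soliton} holds with $f=0$ and $\e=0$, and we go directly to Step 5. So assume that $R>0$ on $M\times[0,1]$.

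\medskip
\emph{Step 2. Approximate solitons.}
Take $v_k$ and $u_k$ from Proposition \ref{entropy} with $L(v_k,g(1))\to\lam$, and set
\[
\sigma_k=\frac n{2F(v_k)},\qquad \tau_k=\sigma_k+1-t,\qquad w_k=(1+\sigma_k)u_k .
\]
Each $w_k$ solves \eqref{che}. By Proposition \ref{WL}(a),
\[
W(v_k,g(1),\sigma_k)=L(v_k,g(1))\to\lam,\qquad W(\sqrt{u_k(\cdot,0)},g(0),\sigma_k+1)\ge\lam .
\]
Since $\tau_ku_k\ge(1-t)w_k$ and $\nabla^2\ln u_k=\nabla^2\ln w_k$, Proposition \ref{entropy}(c) gives
\begin{equation}\label{defect}
\int_0^1\!\!\int(1-t)\Big|Ric-\nabla^2\ln w_k-\frac g{2\tau_k}\Big|^2w_k\,dg(t)\,dt\longrightarrow0 .
\end{equation}

\medskip
\emph{Step 3. Two bounds for $w_k$.}
Lemma \ref{mass}, applied to $g(1)$ with $v=v_k$ and $\tau=\sigma_k$, says that $\int_Kw_k(\cdot,1)\,dg(1)\ge\delta$ for large $k$. By \eqref{rep},
\begin{equation}\label{lower}
w_k(x,t)\ge\delta\min_{y\in K}G(x,t;y,1)>0\qquad\text{on }M\times[0,1).
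\end{equation}
On the other hand, by Proposition \ref{entropy}(b) and $\sigma_kF(v_k)=n/2$,
\begin{equation}\label{upper}
\int Rw_k\,dg(t)\le(1+\sigma_k)\int Rv_k^2\,dg(1)\le\sup R+\frac n2,\qquad t\in[0,1].
\end{equation}

\medskip
\emph{Step 4. Passing to the limit.}
Since $R>0$, \eqref{upper} bounds $w_k$ in $L^1$ on every compact subset of $M\times[0,1]$. The $w_k$ all solve the same linear equation, which is forward parabolic in the variable $1-t$. The local maximum estimate and the interior Schauder estimates \cite{Lie} therefore bound $w_k$ and all its derivatives, uniformly in $k$, on compact subsets of $M\times[0,1)$. Along a subsequence,
\[
w_k\to w\quad\text{in }C^\infty_{loc}(M\times[0,1)),\qquad \sigma_k\to\sigma\in[0,\infty].
\]
By \eqref{lower}, $w$ is positive. Now \eqref{defect}, Fatou's lemma and continuity give
\[
Ric-\nabla^2\ln w-\frac g{2(\sigma+1-t)}=0\qquad\text{on }M\times[0,1),
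\]
where the last term is $0$ if $\sigma=\infty$. Thus $g(t)$ is a shrinking or steady gradient soliton for $0\le t<1$. By \eqref{breather}, so is $g(1)$.

\medskip
\emph{Step 5. Times outside the period.}
The metric $g(0)$ satisfies \eqref{soliton} with $\e\le0$. As $\nabla^2f$ is bounded, the field $\nabla f$ is complete. Let $\psi_t$ be the flow of $\nabla f/(1+\e t)$ with $\psi_0=\mathrm{id}$. Then $(1+\e t)\psi_t^*g(0)$ is a Ricci flow of gradient solitons, defined while $1+\e t>0$.

Two complete Ricci flows with bounded curvature which agree at one time agree at all later times \cite{ChZ} and all earlier times \cite{K}. So this flow equals the given flow wherever both are defined. If $\e<0$, we are in the case $R>0$, and the supremum of its scalar curvature tends to infinity as $1+\e t\to0$. Since the given flow has bounded curvature, $1+\e t$ is positive on its whole time interval. This completes the proof.
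\end{proof}

\end{document}
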